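# Tight Bounds for the Reverse Greedy Algorithm for Metric $k$-Median

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reverse Greedy opens a facility at every point of an $n$-point metric space. It then repeatedly closes the facility whose removal costs least, until $k$ remain. Chrobak, Kenyon and Young showed in 2005 that its approximation ratio is at least $\Omega(\log n/\log\log n)$ and at most $2H_{n-k}$. We close this gap: the ratio is $\Theta(\log(n-k+1))$ for all $1\le k<n$. We also determine its leading constant as $k$ grows, and the rate of convergence. With $m=n-k$, the ratio is
$$\bigl(2-\Theta(1/\sqrt k)\bigr)\ln m\ \pm\ O(\log\log m).$$
So the constant 2 is best possible in general, but can be improved for every fixed $k$.

## 1. Introduction

Let $(X,c)$ be an $n$-point metric space. For nonempty $R\subseteq X$, put
$$c(x,R)=\min_{f\in R}c(x,f),\qquad \operatorname{cost}(R)=\sum_{x\in X}c(x,R).$$
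Let $\mathrm{OPT}_k$ be the minimum cost of a $k$-element set.

Reverse Greedy starts with $R_n=X$. It obtains $R_{j-1}$ from $R_j$ by deleting a point $f$ that minimizes the *removal cost*
$$\Delta(f)=\operatorname{cost}(R_j\setminus\{f\})-\operatorname{cost}(R_j),$$
and it outputs $R_k$. A *run* is an execution with arbitrary tie-breaking. For $1\le k<n$, let $\rho(n,k)$ be the supremum of $\operatorname{cost}(R_k)/\mathrm{OPT}_k$ over all $n$-point metric spaces and all runs.

### Previous results

Fiat asked whether Reverse Greedy has a constant ratio. Chrobak, Kenyon and Young [1] answered negatively by proving
$$\Omega\!\left(\frac{\log(n/k)}{\log\log(n/k)}\right)\le\rho(n,k)\le 2H_{n-k},$$
where $H_m$ is the $m$-th harmonic number. They also argued that constructions resembling theirs cannot give a better lower bound [1, Lemma 4.1].

To my knowledge, neither bound has been improved. Costa and Farokhnejad [2], who use Reverse Greedy for fast deterministic clustering, quote the same gap in 2025. The algorithm has also been used for capacitated clustering [3]. For the $k$-center objective, Hershkowitz and Kehne [4] showed that its ratio is between $2k-2$ and $2k$.

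### New results

**Theorem 1.** There are absolute constants $c_0,C>0$ such that, for all $k\ge1$ and $m=n-k\ge3$:

- **(a)** $\rho(n,k)\ge\frac12\ln m-C\ln\ln m$.
- **(b)** $\rho(n,k)\ge\bigl(2-C/\sqrt k\bigr)\ln m-C\ln\ln m$.
- **(c)** $\rho(n,k)\le\bigl(2-c_0/\sqrt k\bigr)\ln m+C$.

The instances for (a) and (b) are unweighted and have positive distances between distinct points. The lower bounds hold for every run on them.

The theorem has three immediate consequences.

1. $\rho(n,k)=\Theta(\log(n-k+1))$, uniformly in $1\le k<n$. In particular, $\rho(n,1)=\Theta(\log n)$.
2. $\max_k\rho(n,k)=2\ln n-O(\log\log n)$.
3. As $n-k\to\infty$, the bound $2H_{n-k}$ is asymptotically exact if and only if $k\to\infty$.

The exact leading constant for a fixed $k$ is not determined here.

### The ideas

As in [1], our lower bound has layers $F_1,F_2,\dots$ of facilities at increasing distance from the clients, and the algorithm deletes them in that order. In [1], each facility is protected from early deletion by its own weight. This forces the layer sizes to shrink factorially.

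We instead protect facilities with clients that are *reused*. A client of period $d$ is attached to one facility in every $d$-th layer. It adds $d$ to that facility's removal cost during the $d$ rounds leading up to its deletion, and then moves on to protect a facility $d$ layers higher. A layer $u$ rounds ahead is therefore protected by clients of period greater than $u$. If the periods are geometrically distributed, the layer sizes need only shrink geometrically.

For the upper bound, we study when the averaging argument of [1] is nearly tight. In that case, the pairs of times at which clients arrive at and leave a facility must be spread over a two-dimensional region. On the other hand, each optimal cluster supplies essentially only $O(1)$ such pairs. This produces the term $1/\sqrt k$.

## 2. Three reductions

**Weights.** Consider a metric space with more than $k$ *sites*, whose weights are positive multiples of some $\eta>0$. Replace each site of weight $w$ by $w/\eta$ points at mutual distance zero.

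Deleting one of several remaining points at a site costs zero, while deleting the last one has positive cost. So every run first reduces to one point per site. From then on it is a run for the weighted cost $\sum_v w(v)c(v,R)$.

**Positive distances.** Add $\varepsilon>0$ to the distance between every two distinct points. This gives a metric and adds exactly $\varepsilon(n-|R|)$ to $\operatorname{cost}(R)$. The set of runs is unchanged, and their ratios change arbitrarily little as $\varepsilon\to0$.

**Increasing $k$.** Take an instance with $n_0$ points and target size $\kappa\le k$. Add $k-\kappa$ points, each at distance $Z$ from all other points, where $Z$ exceeds $n_0$ times the original diameter.

While two original points remain, deleting one of them costs less than $Z$, so no new point is ever deleted. Every run with target $k$ is thus a run on the original instance with target $\kappa$. The optimum does not increase, and the number of points minus the target is preserved.

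## 3. The construction

For a probability distribution $\beta=(\beta_d)_{d\ge1}$, write $\beta(u,t]=\sum_{u<d\le t}\beta_d$.

**Proposition 2.** Let $L\ge100$ and $1\le\Lambda\le L/2$ be integers. Let $\beta$ be a probability distribution with all $\beta_d>0$, and let $h(1)\ge\dots\ge h(L)>0$. Suppose that
$$\beta_1\ge1/L,\qquad \sum_{d>\Lambda}\beta_d\le L^{-5},\tag{1}$$
and
$$\beta(t-s,t]\ \ge\ \frac{h(t)}{h(s)}\,\beta(0,s]\qquad(1\le s<t\le L).\tag{2}$$
Let $\Pi\subseteq\{1,\dots,\Lambda\}$ satisfy $\kappa:=1+\sum_{d\in\Pi}d\le L$. Put $a_d=d/2$ for $d\in\Pi$, and $a_d=2d$ otherwise.

Then for every integer $n_0\ge L^{19}h(1)/h(L)$ there is an $n_0$-point instance, with coincident points allowed, on which every run with target $\kappa$ has ratio at least
$$\frac{L-\Lambda-1}{1+\sum_{d\le\Lambda}\beta_da_d}.$$

The rest of this section proves the proposition.

### 3.1 The instance

For $1\le t\le L$, put
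$$N_t=\left\lceil L^2(1+1/L)^{L-t}\,\frac{h(t)}{h(L)}\right\rceil .$$
Then $L^2=N_L\le\dots\le N_1\le L^3h(1)/h(L)$. For $s<t$,
$$\frac{N_t}{N_s}\le\frac{1+L^{-2}}{1+L^{-1}}\cdot\frac{h(t)}{h(s)}\le\Bigl(1-\frac1{2L}\Bigr)\frac{h(t)}{h(s)}.\tag{3}$$
Define the real number $B$ by
$$L^{-8}n_0=B\bigl((1+L^{-3})\beta(0,\Lambda]+L^{-3}\bigr)+L^2N_1.\tag{4}$$
The coefficient of $B$ is at most 2, and $n_0\ge L^{16}N_1$. Hence $B\ge L^7N_1$.

We build a graph on the following weighted sites.

- **Layers.** For $1\le t\le L$, the layer $F_t$ has $N_t$ sites, each of weight $\omega_t=\lceil L^{-4}B/N_t\rceil\ge L^3$. They are labelled by the $N_t$ intervals $[i/N_t,(i+1)/N_t)$ that partition $[0,1)$.

- **Classes and bundles.** There is a class $(d,r)$ for every $1\le d\le\Lambda$ and $d\le r<2d$. Its *period* is $d$, and its *schedule* is $T(d,r)=\{r,r+d,r+2d,\dots\}$. The class consists of $G_d=\lceil\beta_dB/d\rceil$ bundles, with *positions* $0,1/G_d,\dots,(G_d-1)/G_d$. Each bundle consists of $L^5$ *clients* of weight $L^{-5}$ each, and one *starter* of weight $L^{-3}$.

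- **Hubs.** Each class with $d\in\Pi$ has a private hub. All other classes share one common hub. There are $\kappa$ hubs, each of weight $L^{-8}$.

A client of class $(d,r)$ has the following edges, and the graph has no others:

- an edge of length $a_d$ to its hub;
- an edge of length $d$ to the starter of its bundle;
- for each $t\in T(d,r)$ with $t\le L$, an edge of length $t$ to the site of $F_t$ whose interval contains the position of its bundle.

Let $\operatorname{dist}$ be shortest-path distance, and use the metric $c=\min(\operatorname{dist},2L)$. Distances between distinct sites lie in $[1/2,2L]$.

Without the hubs and the ceilings in $G_d$ and $\omega_t$, the total weight would be the first term on the right of (4). The hubs and ceilings add at most $1+\Lambda(\Lambda+1)+LN_1\le L^2N_1$. Add weight at most $L^2N_1$ to one site of $F_L$ so that the total is exactly $L^{-8}n_0$. All weights are multiples of $L^{-8}$, so Section 2 gives an instance with exactly $n_0$ points. It suffices to analyse weighted runs.

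We record two counting facts.

**(F1)** Each layer has total weight at most $2L^{-4}B$.

This holds because $N_1+L^2N_1\le L^3N_1\le L^{-4}B$.

**(F2)** Let $f\in F_t$ and $d\le\Lambda$. Let $b_d(f)$ count the bundles of period $d$ whose clients are adjacent to $f$. If $d>t$, then $b_d(f)=0$. If $d\le t$, then
$$\bigl|d\,b_d(f)-\beta_dB/N_t\bigr|\le2d .$$
These errors sum over $d$ to at most $L^2\le L^{-5}B/N_t$.

Indeed, for $d\le t$, exactly one class of period $d$ has $t$ in its schedule, and $b_d(f)$ is within 1 of $G_d/N_t$.

**Lemma 3.** Let $x$ be a client of class $(d,r)$.

1. Every other client $y$ has $\operatorname{dist}(x,y)\ge d$. If $y$ is in another class, then $\operatorname{dist}(x,y)\ge2d$.
2. Let $f\in F_t$. If $f$ is adjacent to $x$, then $\operatorname{dist}(x,f)=t$. Otherwise $\operatorname{dist}(x,f)\ge t+d$. If $t\notin T(d,r)$, then $\operatorname{dist}(x,f)\ge t+2d$.
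3. The starter $z$ of $x$'s bundle satisfies $\operatorname{dist}(z,v)=d+\operatorname{dist}(x,v)$ for every site $v$ outside the bundle. Every other starter is at distance at least $2d$ from $x$.

*Proof.* The graph is bipartite, with the clients on one side. A two-edge path from a client of class $(d,r)$ has length $d$ if it passes through a private hub, and length at least $2d$ otherwise. A private hub is adjacent only to clients of its own class. This proves part 1.

A path from $x$ to $f$ ends with an edge of length $t$ from some client $y$. If $x$ is not adjacent to $f$, then $y\ne x$. If $t\notin T(d,r)$, then $y$ is in another class. So part 2 follows from part 1.

The neighbours of $z$ are exactly the clients of its bundle, and these clients have identical edges. This gives the identity in part 3. A path from $x$ to another starter ends with an edge from a client $y\neq x$. Either $y$ is in another class, or that edge has length $d$. In both cases part 1 gives total length at least $2d$. ∎

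### 3.2 The initial deletions

Call $c(v,R\setminus\{f\})-c(v,R)$ the *loss* of $v$ when $f$ is deleted from $R$. The removal cost is the weighted sum of the losses. We use the following observation repeatedly: if some $f'\in R\setminus\{f\}$ has $\operatorname{dist}(v,f')\le\operatorname{dist}(v,f)+\alpha$, with $\alpha\ge0$, then the loss of $v$ is at most $\alpha$.

**Lemma 4.** Every run first deletes all hubs, then all clients, then all starters.

*Proof.* Deleting a site of weight $w$ costs at least $w/2$. The hubs have total weight at most $L^{-7}$, so they contribute at most $2L^{-6}$ to any removal cost. The run cannot stop while $F_L$ is intact, since $N_L>\kappa$.

While all non-hub sites are present, deleting a hub costs at most $2L^{-6}<L^{-5}/2$. So the hubs go first.

Next suppose that all starters and layer sites are present, and consider deleting a client $x$. By Lemma 3(1), every other client is at least as close to its own starter as to $x$, so it loses nothing. The removal cost is at most $2L^{-6}+2L\cdot L^{-5}<L^{-3}/2$. So the clients go next.

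Finally suppose that all layer sites are present, and consider deleting a starter $z$. A client of class $(d,r)$ in another bundle has a layer site at distance $r<2d$. By Lemma 3(3), neither this client nor its starter loses anything. The removal cost is at most $2L^{-6}+2L(1+L^{-3})<L^3/2$. So all starters go before any layer site. ∎

### 3.3 The layers are deleted in order

**Lemma 5.** Let $s\le L-\Lambda$. Suppose $R$ consists of a nonempty subset of $F_s$ together with all of $F_{s+1},\dots,F_L$. Then $\Delta(f)<\Delta(f')$ for every $f\in R\cap F_s$ and every $f'\in F_t$ with $t>s$.

*Proof.* **Upper bound on $\Delta(f)$.** We consider each kind of site.

*Clients and starters.* Let $x$ be a client of class $(d,r)$, and let $s^+$ be the least element of $T(d,r)$ greater than $s$. Then $s^+\le\max(s+d,2d-1)\le L$, so $R$ contains a neighbour of $x$ at distance $s^+$.

If $s\in T(d,r)$, then $s^+=s+d$. In every case $s^+<s+2d$. By Lemma 3(2), the loss of $x$ is at most $d$ if $x$ is adjacent to $f$, and zero otherwise. By Lemma 3(3), the same bounds hold for its starter. By (F2), clients and starters together contribute at most
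$$(1+L^{-3})\bigl(\beta(0,s]+L^{-5}\bigr)B/N_s .$$

*Layer sites other than $f$.* Sites in layers above $s$ are present and lose nothing. Let $g\in F_i$ with $i\le s$ and $g\ne f$.

Since $G_1\ge B/L\ge N_i$, the site $g$ is adjacent to a client of class $(1,1)$. That client has a neighbour in $F_{s+1}$, so $\operatorname{dist}(g,F_{s+1})\le i+s+1$. On the other hand, $\operatorname{dist}(g,f)\ge i+s$, and $\operatorname{dist}(g,f)\ge i+s+1$ unless $g$ and $f$ have a common neighbour.

Thus $g$ loses at most 1, and it loses nothing unless its interval meets that of $f$. At most $N_i/N_s+2\le3N_i/N_s$ intervals of layer $i$ do so. By (F1), these sites contribute at most $6L^{-3}B/N_s$, summed over all $i$.

*The site $f$ and the hubs.* The site $f$ contributes at most $2L\omega_s\le4L^{-3}B/N_s$. The hubs contribute at most $2L^{-6}$.

Adding the contributions gives
$$\Delta(f)\le\frac B{N_s}\bigl(\beta(0,s]+12L^{-3}\bigr).\tag{5}$$

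**Lower bound on $\Delta(f')$.** Let $x$ be a client adjacent to $f'$, of class $(d,r)$ with $d>t-s$. Consider any other site $g\in R$, say $g\in F_i$. Then $i\ge s>t-d$, and Lemma 3(2) gives the following.

- If $i\notin T(d,r)$, then $\operatorname{dist}(x,g)\ge i+2d>t+d$.
- If $i\in T(d,r)$ and $i\neq t$, then $\operatorname{dist}(x,g)\ge i\ge t+d$.
- If $i=t$, then $g$ is not adjacent to $x$, so $\operatorname{dist}(x,g)\ge t+d$.

Since $c(x,f')=t$ and $t+d\le2L$, the client $x$ loses at least $d$. The site $f'$ itself contributes at least $\omega_t\ge L^{-4}B/N_t$. By (F2) and (1),
$$\Delta(f')\ge\frac B{N_t}\bigl(\beta(t-s,t]-2L^{-5}+L^{-4}\bigr)\ge\frac B{N_t}\,\beta(t-s,t].$$
Now apply (2), (3) and $\beta(0,s]\ge1/L$:
$$\Delta(f')\ge\frac B{N_s}\cdot\frac{\beta(0,s]}{1-1/(2L)}\ge\frac B{N_s}\Bigl(\beta(0,s]+\frac1{2L^2}\Bigr).$$
This exceeds the bound (5), because $L>24$. ∎

### 3.4 Proof of Proposition 2

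By Lemmas 4 and 5, the output of every run lies in the layers above $L-\Lambda$. Each client then pays at least $L-\Lambda$. The clients have total weight at least $B\beta(0,\Lambda]\ge B(1-L^{-5})$. So the output costs at least $(L-\Lambda-1)B$.

Compare this with the solution consisting of the $\kappa$ hubs.

- The clients pay at most $\sum_{d\le\Lambda}dG_da_d\le B\sum_{d\le\Lambda}\beta_da_d+L^3$.
- There are at most $2B$ starters, and they pay at most $4B/L^2$ in total.
- By (F1), the layers pay at most $4B/L^2$ in total.

Hence the optimum is at most $B\bigl(1+\sum_{d\le\Lambda}\beta_da_d\bigr)$. ∎

## 4. Proof of the lower bounds

By enlarging $C$, we may assume that $m$ exceeds any given absolute constant. Let $P=2^\ell$ be a power of two with $16\le P\le\frac18\ln m$, to be chosen below. Put
$$q=e^{-1/P},\qquad L=\lfloor P(\ln m-46\ln\ln m)\rfloor,\qquad\Lambda=\lceil5P\ln L\rceil .$$
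For large $m$, uniformly in $P$, we have
$$4P^2\le L\le\ln^2m,\qquad\ell P\le\Lambda\le L/2,\qquad q^\Lambda\le L^{-5},$$
and
$$L^{19}P^8e^{L/P}\le m,\qquad\frac{L-\Lambda-1}{P}\ge\ln m-O(\ln\ln m).\tag{6}$$

In both applications below, $h(1)/h(L)\le P^8e^{L/P}$ and $\kappa\le k$. By (6), we may take $n_0=m+\kappa$ in Proposition 2. Section 2 then gives a metric space with exactly $n$ points and target $k$, at an arbitrarily small loss in the ratio.

Let $\xi$ be a random variable with the geometric distribution $\gamma_d=(1-q)q^{d-1}$. Then $\gamma_1\ge1/(P+1)$, $\mathbb E\xi\le P+1$, and
$$\gamma(t-s,t]=q^{t-s}\gamma(0,s].\tag{7}$$

### Proof of Theorem 1(a)

Take $P$ as large as allowed, $\beta=\gamma$, $h(t)=q^t$ and $\Pi=\emptyset$. Then $\kappa=1$. Condition (1) holds, and (2) is (7). By Proposition 2 and (6), the ratio is at least
$$\frac{L-\Lambda-1}{2P+3}\ge\frac12\ln m-O(\ln\ln m).\qquad∎$$

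### Proof of Theorem 1(b)

We may assume $k\ge1024$, since otherwise the claim is trivial for $C\ge64$. Let $P$ be the largest power of two with $P\le\min(\frac12\sqrt k,\frac18\ln m)$.

We want nearly all clients to have private hubs, while using only $O(P^2)$ hubs. To do so, we round the less likely periods more coarsely.

For $0\le i<\ell$ and $iP<d\le(i+1)P$, let $\varphi(d)$ be $d$ rounded up to a multiple of $2^i$. Since $2^i$ divides $P$, this value stays in the same block $(iP,(i+1)P]$. For $d>\ell P$, let $\varphi(d)=d$. Let $\gamma'$ be the distribution of $\varphi(\xi)$, and define
$$\beta=\Bigl(1-\frac1P\Bigr)\gamma'+\frac1P\gamma,\qquad\Pi=\varphi(\{1,\dots,\ell P\}),$$
$$\psi(t)=e^{t/P}-1,\qquad h(t)=q^t\,\psi(\min(t,\ell P))^{-3}.$$

Condition (1) holds because $\beta$ agrees with $\gamma$ at $d=1$ and at every $d>\ell P$. The function $h$ is decreasing, and
$$h(1)/h(L)\le e^{L/P}(Pe^\ell)^3\le P^8e^{L/P}.$$

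**Number of hubs.** Block $i$ contains $P/2^i$ elements of $\Pi$. Hence
$$\sum_{d\in\Pi}d\le P^2\sum_{i<\ell}(i+1)2^{-i}<4P^2,$$
so $\kappa\le4P^2\le\min(k,L)$.

**Cost of the hub solution.** We have $\mathbb E[\varphi(\xi)-\xi]\le\sum_{i\ge0}2^ie^{-i}=O(1)$. Also,
$$\mathbb E[\xi\,\mathbf 1_{\xi>\ell P}]=e^{-\ell}(\ell P+\mathbb E\xi)\le(2/e)^\ell(\ell+2)=O(1).$$
Therefore
$$\sum_{d\le\Lambda}\beta_da_d\le\frac12\mathbb E\varphi(\xi)+2\,\mathbb E[\xi\,\mathbf 1_{\xi>\ell P}]+\frac2P\mathbb E\xi\le\frac P2+O(1).\tag{8}$$

**Condition (2).** Fix $1\le s<t$, and put $u=t-s$. Since $\varphi(d)\ge d$, we have $\beta(0,s]\le\gamma(0,s]$.

If $t\ge\ell P$, then $\varphi$ maps $(u,t]$ into itself. So $\beta(u,t]\ge\gamma(u,t]=q^u\gamma(0,s]$. As $h(t)/h(s)\le q^u$, condition (2) follows.

Now suppose $t<\ell P$. Put $Y=\psi(t)/\psi(s)$, and note that $Y\ge e^{u/P}\ge1+1/P$. Here $h(t)/h(s)=q^uY^{-3}$, so by (7) it suffices to prove
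$$\beta(u,t]\ge Y^{-3}\gamma(u,t].\tag{9}$$

Let $t$ lie in block $i$, and put $w=2^i-1$. Then $w\le P$ and $w\le\psi(t)$. Any $d\le t$ with $\varphi(d)>t$ lies in $(t-w,t]$. The total $\gamma$-mass of such $d$ is therefore at most
$$q^t(e^{w/P}-1)\le\frac{2w}{P}\,q^t\le\frac2P\,q^t\psi(t).$$
Since $\gamma(u,t]=q^t\psi(s)$, it follows that $\gamma'(u,t]\ge(1-2Y/P)\,\gamma(u,t]$. By the definition of $\beta$,
$$\beta(u,t]\ge\max\Bigl(1-\frac{2Y}P,\ \frac1P\Bigr)\gamma(u,t].$$

If $Y\ge\sqrt P$, then $1/P\ge Y^{-3}$, which gives (9). Otherwise $Y\in[1+1/P,\sqrt P]$. At the endpoints of this interval, the convex function $2Y/P+Y^{-3}$ is at most
$$\frac{2P+2}{P^2}+\frac P{P+3}\qquad\text{and}\qquad\frac2{\sqrt P}+P^{-3/2},$$
respectively. Both are at most 1 for $P\ge16$. Hence $1-2Y/P\ge Y^{-3}$ throughout the interval, which proves (9).

**Conclusion.** By Proposition 2, (6) and (8), the ratio is at least
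$$\frac{L-\Lambda-1}{P/2+O(1)}\ge\bigl(2-O(1/P)\bigr)\ln m-O(\ln\ln m).$$
Since $1/P=O(1/\sqrt k+1/\ln m)$, part (b) follows. ∎

## 5. Proof of the upper bound

Fix a metric space, a run, and an optimal $k$-element set $M$. Scale so that $\operatorname{cost}(M)=1$. For $x\in X$, let $\mu(x)$ be a nearest point of $M$, and put $a_x=c(x,\mu(x))$. Then $\sum_xa_x=1$.

**All probabilities in this section refer to a random point $x$, chosen with probability $a_x$.**

### 5.1 The slack in the harmonic bound

We first repeat the averaging argument of [1], keeping track of its slack. For $k<j\le n$, put
$$\theta_j=\operatorname{cost}(R_{j-1})-\operatorname{cost}(R_j),\qquad\delta_j=2-(j-k)\theta_j .$$

Let $f_j(x)$ be the point of $R_j$ nearest to $x$, with ties broken by a fixed order on $X$. Thus $x$ keeps its facility until that facility is deleted. Let $Q_j=\{f_j(\mu):\mu\in M\}$, so $|Q_j|\le k$. Define
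$$s_j(x)=a_x+c(\mu(x),R_j)-c(x,R_j),$$
$$g_j(x)=\begin{cases}c(x,R_j\setminus\{f_j(x)\})-c(x,R_j)&\text{if }f_j(x)\notin Q_j,\\0&\text{otherwise.}\end{cases}$$

The triangle inequality gives $0\le s_j(x)\le2a_x$. If $f_j(x)\notin Q_j$, then $f_j(\mu(x))$ remains available after $f_j(x)$ is deleted. Hence
$$0\le g_j(x)\le s_j(x)\le2a_x.\tag{10}$$
By the greedy rule, each of the at least $j-k$ points $f\in R_j\setminus Q_j$ satisfies
$$\theta_j\le\sum_{x:\,f_j(x)=f}g_j(x).\tag{11}$$
Summing over these $f$ gives
$$0\le\sum_x\bigl(2a_x-g_j(x)\bigr)\le\delta_j.\tag{12}$$
In particular, $\delta_j\ge0$, and
$$\operatorname{cost}(R_k)=\sum_{j=k+1}^n\frac{2-\delta_j}{j-k}\le2H_m-\sum_{j=k+1}^n\frac{\delta_j}j.\tag{13}$$

By (10) and (11), at least $j-k$ points $f\in R_j$ have $\Pr[f_j(x)=f]\ge\theta_j/2$. So the total variation distance between $f_j(x)$ and the uniform distribution on $R_j$ is at most
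$$1-(j-k)\min(\theta_j/2,\,1/j)=\max(\delta_j/2,\,k/j).$$
Thus, for every $U\subseteq R_j$,
$$\Bigl|\Pr[f_j(x)\in U]-\frac{|U|}j\Bigr|\le\frac{\delta_j}2+\frac kj.\tag{14}$$

### 5.2 The slack cannot stay small

Put $K=420$ and $p=\lceil6K\sqrt k\rceil$.

**Lemma 6.** Let $b\ge720k$ be an integer with $4pb\le n$. Let $j_0$ be an integer with $3pb\le j_0<(3p+1)b$, and put $j_u=j_0-ub$ for $0\le u\le2p$. Then
$$\sigma:=\sum_{u=0}^{2p}\delta_{j_u}\ge\frac1{120}.$$

*Proof.* All $j_u$ lie in $[pb,4pb)$. Write $S_u,f^u,g^u,s^u$ for $R_{j_u},f_{j_u},g_{j_u},s_{j_u}$. Let $\varepsilon_u$ be the right side of (14) for $j=j_u$, and put $\varepsilon=\sum_u\varepsilon_u$. Then
$$\varepsilon\le\frac\sigma2+\frac{3k}b\le\frac\sigma2+\frac1{240}.\tag{15}$$

For $1\le u\le2p$, let $A_u=S_{u-1}\setminus S_u$, so $|A_u|=b$. Say that $x$ *moves at step $u$* if $f^{u-1}(x)\in A_u$.

**Step 1: many points move twice.** For $u<v$, the point $x$ makes no move at steps $u+1,\dots,v$ exactly when $f^u(x)\in S_v$. By inclusion–exclusion and (14), the probability that $x$ moves both in $\{1,\dots,p\}$ and in $\{p+1,\dots,2p\}$ is
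$$\begin{aligned}
&1-\Pr[f^0(x)\in S_p]-\Pr[f^p(x)\in S_{2p}]+\Pr[f^0(x)\in S_{2p}]\\
&\qquad\ge\Bigl(1-\frac{j_p}{j_0}\Bigr)\Bigl(1-\frac{j_{2p}}{j_p}\Bigr)-2\varepsilon\ \ge\ \frac1{12}-2\varepsilon .
\end{aligned}\tag{16}$$
The last inequality uses $j_0\le4pb$ and $j_p\le3pb$.

**Step 2: most points move only at a few steps determined by their cluster.** For $\mu\in M$, let $\Gamma(\mu)=c(\mu,S_{2p})-c(\mu,S_0)$. Call $x$ *good* if

- $a_x>0$ and $a_x\ge\Gamma(\mu(x))/K$, and
- $g^u(x)\ge\frac32a_x$ for all $0\le u\le2p$.

By (12), the second condition fails with probability at most $2\sigma$. For the first, the definition of $s_j$, (10), and $\theta_j\le2/(j-k)$ give
$$\sum_x\Gamma(\mu(x))=\sum_x\bigl(s^{2p}(x)-s^0(x)\bigr)+\operatorname{cost}(S_{2p})-\operatorname{cost}(S_0)\le2+\frac{4pb}{pb-k}\le7 .$$
The points with $a_x<\Gamma(\mu(x))/K$ therefore have total probability at most $7/K=1/60$. Hence
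$$\Pr[x\text{ is not good}]\le2\sigma+\frac1{60}.\tag{17}$$

Call step $u$ *big for $\mu$* if $c(\mu,S_u)-c(\mu,S_{u-1})$ is positive and at least $\Gamma(\mu)/K$. Each $\mu$ has at most $K$ big steps.

If a good point $x$ moves at step $u$, then $c(x,S_u)-c(x,S_{u-1})\ge g^{u-1}(x)$. By (10),
$$c(\mu(x),S_u)-c(\mu(x),S_{u-1})\ \ge\ s^u(x)-s^{u-1}(x)+g^{u-1}(x)\ \ge\ \tfrac32a_x-2a_x+\tfrac32a_x=a_x .$$
So step $u$ is big for $\mu(x)$.

Let $\mathcal P$ be the set of pairs $u<v$ that are both big for the same $\mu\in M$. Then $|\mathcal P|\le kK^2/2$. For every good point that moves at least twice, the steps of any two consecutive moves form a pair in $\mathcal P$.

**Step 3: few pairs carry little probability.** Fix $u$, and let $V_u=\{v:(u,v)\in\mathcal P\}$ and $U=\bigcup_{v\in V_u}A_v\subseteq S_u$.

The point $x$ moves at step $u$ and makes its next move at a step in $V_u$ exactly when $f^u(x)\in U$ and $f^{u-1}(x)\notin U$. Moreover, $f^{u-1}(x)\in U$ implies $f^u(x)\in U$. By (14), this event has probability
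$$\begin{aligned}
\Pr[f^u(x)\in U]-\Pr[f^{u-1}(x)\in U]
&\le|V_u|\,b\Bigl(\frac1{j_u}-\frac1{j_{u-1}}\Bigr)+\varepsilon_u+\varepsilon_{u-1}\\
&\le\frac{|V_u|}{p^2}+\varepsilon_u+\varepsilon_{u-1}.
\end{aligned}$$
Summing over $u$ and using Step 2,
$$\Pr[x\text{ is good and moves at least twice}]\le\frac{kK^2}{2p^2}+2\varepsilon\le\frac1{60}+2\varepsilon.\tag{18}$$

Combining (15)–(18) gives
$$\frac1{12}\le2\sigma+\frac2{60}+4\varepsilon\le4\sigma+\frac3{60}.$$
Therefore $\sigma\ge1/120$. ∎

### 5.3 Proof of Theorem 1(c)

Fix $b$ as in Lemma 6. The $b$ choices of $j_0$ give disjoint progressions inside $[pb,4pb)$. Hence
$$\sum_{pb\le j<4pb}\frac{\delta_j}j\ge\frac b{120}\cdot\frac1{4pb}=\frac1{480p}.$$
Apply this with $b=720k\cdot4^i$, for every integer $i\ge0$ with $4pb\le n$. The ranges $[pb,4pb)$ are disjoint, and there are at least $\log_4\bigl(n/(720kp)\bigr)-1$ of them. By (13),
$$\operatorname{cost}(R_k)\le2H_m-\frac{\log_4n}{480p}+\frac{1+\log_4(720kp)}{480p}.$$
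Since $p=\Theta(\sqrt k)$, the last term is bounded by an absolute constant. Using $H_m\le1+\ln m$ and $n\ge m$, we obtain
$$\operatorname{cost}(R_k)\le\Bigl(2-\frac{c_0}{\sqrt k}\Bigr)\ln m+C .$$
This completes the proof of Theorem 1. ∎
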